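# Weak selection and ancestry under local population regulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two types competing in a locally regulated branching population on $\mathbb Z^d$. The mutant type differs slightly from the resident in fecundity, dispersal and competition, and thereby changes the local population sizes. We prove that, at fixed density and in every dimension, the outcome is decided by the sign of a single selection coefficient whenever this coefficient is non-zero. The coefficient is expressed through one and two ancestral lineages of the neutral population. The main step is a uniqueness theorem for the stationary pair correlations of types. The result applies to logistic branching random walks.

**Keywords:** local regulation; ancestral lineage; weak selection; reproductive value; random walk in dynamic random environment. **MSC:** 60K35; 60K37; 92D15.

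## 1 Introduction

Let $\eta_n(x)$ denote the size, in generation $n$, of the colony at $x\in\mathbb Z^d$ in a branching population whose offspring numbers are regulated by local crowding. Suppose that the population is in equilibrium. We give some individuals a mutation which changes, by an amount of order $\varepsilon$, their fecundity, their dispersal, and the competition they feel and exert. We ask which type prevails.

Our main result, Theorem 2.5, answers this for small $\varepsilon$. There is a number $s$, linear in the perturbation, with the following property. If $s>0$, the mutant takes over with positive probability from a single site, and almost surely from a Bernoulli set of sites of arbitrarily small density. If $s<0$, the resident does so. The density of the population is fixed while $\varepsilon\to0$, the dimension is arbitrary, and no monotonicity is assumed.

Population genetics usually treats such questions by pretending that colony sizes are constant. For neutral types this has been justified to a large extent. Birkner, Černý and Depperschmidt [BČD16], following [BČDG13], proved a central limit theorem for an ancestral lineage of logistic branching random walks. Birkner, Depperschmidt and Schlüter obtained its quenched version [BDS24a] and pair coalescence times in the plane [BDS24b]. Selection adds a difficulty: the types now alter the random environment through which their own lineages move. It has been proposed that the direction of selection is then given by Hamilton's inclusive fitness [Ham64], weighted by reproductive values and corrected for the change in demography; see Rousset and Ronce [RR04]. Formula (2.8) below has this form. We show that it is well defined on the infinite lattice and that it decides the long-time behaviour. Theorem 6.1 verifies our assumptions for the model of [BČD16].

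The proof has three parts. First we construct the reproductive value of a site from one lineage. Second, we show that the equation for the stationary pair correlation of the two types has only one solution, up to a factor (Theorem 2.4). For a homogeneous random walk this is essentially the uniqueness of the potential kernel [Spi76]. Here the two lineages interact through a common environment, and we use Fourier analysis and a maximum principle. Third, we follow the total reproductive value of the mutants, with a slowly varying spatial weight as in Grannan and Swindle [GS90]. All errors are bounded relative to the size of the interface between the types. This is why no scaling limit is needed and all dimensions can be treated together.

The closest rigorous work is the theory of voter model perturbations of Cox, Durrett and Perkins [CDP13] for $d\ge3$; see [CMP10] for a planar model. It allows general perturbations, but every site carries exactly one individual. Neuhauser [Neu92] and Mountford, Barrios Pantoja and Valesin [MPV19] proved exclusion for the multitype contact process with equal death rates, using its special graphical structure. For locally regulated branching populations, [BEM07] and [BD07] prove coexistence when competition between the types is weak, which is far from the neutral case. In large well-mixed populations, the principle that invasion implies substitution is studied in [Ger05] and underlies [Cha06].

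Section 2 contains the assumptions and results. Sections 3 and 4 treat one and two lineages, and Section 5 proves the main theorem. Logistic branching random walks are the subject of Section 6, and Section 7 discusses what remains open.

## 2 An abstract set-up

We write $|\cdot|$ for the sup-norm and $B_r=\{x:|x|\le r\}$. An object is *covariant* if it is compatible with translations and with the reflection $x\mapsto-x$. The number $R$ bounds the ranges of all local quantities in this section. Constants $c,C$ never depend on $\varepsilon$.

### 2.1 Assumptions for the neutral population

Let $p$ be a symmetric probability on $\mathbb Z^d$ with finite range. Let $f(y;\eta)\ge0$ be bounded, local and covariant, with $f(y;\eta)=0$ if $\eta(y)=0$. It is the mean number of offspring produced at $y$. Put $F(x;\eta)=\sum_yp(x-y)f(y;\eta)$. With independent Poisson processes $U^y_{x,n}$ of rates $p(x-y)$, the population evolves by

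$$\eta_{n+1}(x)=\sum_yU^y_{x,n+1}\big(f(y;\eta_n)\big).\tag{2.1}$$

We call $U(x,n)=(U^{x+z}_{x,n})_z$ the *noise* at $(x,n)$. Given $\eta_n$, the $\eta_{n+1}(x)$ are independent Poisson variables with means $F(x;\eta_n)$.

**Assumption 2.1** (Stable equilibrium). There are a constant configuration $\eta^{\rm ref}$, an $L\in\mathbb N$ and an $\varepsilon_1>0$ such that the following holds.

(a) Started from $\eta^{\rm ref}$, the law of $\eta_n$ converges.

(b) Let each space-time site be *marked* with probability at most $\varepsilon_1$, the pairs (noise, mark) being i.i.d. A *modification* prescribes the value of $\eta$ at some of the marked sites and leaves (2.1) in force elsewhere. Let $n_1<n_2\le n$ with $n_1,n_2\in L\mathbb Z$. There is an event of probability at most $Ce^{-c(n-n_2)}$, determined by the noise and marks at times in $(n_1,n]$, outside which the following holds for every modification: the evolutions started from $\eta^{\rm ref}$ at times $n_1$ and $n_2$ agree at $(0,n)$.

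Let $\eta^{[j]}$ be the unmodified evolution started from $\eta^{\rm ref}$ at time $-j$. By (b), $\eta^{[jL]}$ converges almost surely to a solution $\eta$ of (2.1). By (a), $(\eta,U)$ is stationary. Hence, for all $j$,

$$\mathbb P\big(\eta^{[j]}_0(0)\ne\eta_0(0)\big)\le Ce^{-cj}.\tag{2.2}$$

We place one fictitious individual on each empty site and write $\bar\eta=\eta\vee1$. An individual at $(x,n+1)$ has its parent at $y$ with probability

$$P_n(x,y)=\frac{p(x-y)f(y;\eta_n)}{F(x;\eta_n)},\tag{2.3}$$

where we set $P_n(x,y)=p(x-y)$ if $F(x;\eta_n)=0$. The parent is uniform among the individuals at $y$. Thus two lineages at the same site $(x,n)$ coalesce with probability $1/\bar\eta_n(x)$, and otherwise step independently. Fictitious individuals never have real offspring. A *potential ancestor* of a site is a site which its lineage visits with positive probability, given $\eta$.

**Assumption 2.2** (Irreducibility). For $|x|\le cj$, the sites $(0,0)$ and $(x,0)$ have a common potential ancestor at time $-j$ with probability at least $1-Ce^{-cj}$.

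### 2.2 Two types

Individuals are residents ($a=0$) or mutants ($a=1$). Let $u(y)$ be the fraction of mutants at $y$, and put $u^1=u$, $u^0=1-u$. Given the current generation, the numbers of type $a$ offspring sent from $y$ to $x$ are independent Poisson variables with means

$$p(x-y)f(y;\eta)\,u^a(y)\Big(1+\varepsilon\Big[a\,b_{xy}(\eta)+\sum_zb'_{xyz}(\eta)u(z)\Big]+O(\varepsilon^2)\Big).\tag{2.4}$$

Here $b$, $b'$ and the remainder are local, covariant and uniformly bounded, and fictitious individuals do not influence real ones. The term $b$ is the effect of the mutation on its carrier, and $b'$ is its effect on others. This additive form arises whenever offspring numbers depend smoothly on a trait which the mutation shifts by $\varepsilon$.

Equivalently, the new size at $x$ is Poisson with mean $F(x;\eta)(1+\varepsilon\omega(x)+O(\varepsilon^2))$, and each individual there is independently a mutant with probability

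$$\tilde u(x)=Pu(x)+\varepsilon\Delta(x)+O(\varepsilon^2)\,Pu(x)(1-Pu(x)),\tag{2.5}$$

where

$$\omega(x)=\sum_yP(x,y)\Big[b_{xy}u(y)+\sum_zb'_{xyz}u(z)\Big],$$

$$\Delta(x)=\sum_{y,y'}P(x,y)P(x,y')\Big[b_{xy}u(y)(1-u(y'))+\sum_zb'_{xyz}u(z)(u(y)-u(y'))\Big].$$

Fictitious individuals receive their types by the same rule. We start from the equilibrium $\eta_0$ with $u_0=\mathbb 1_A$, where $A\subset\mathbb Z^d$ is deterministic or independent of the noise. A type *takes over* if every site eventually carries only this type.

### 2.3 Reproductive value and relatedness

Start one neutral lineage from every site at time $n$. Let $v^{(n)}$ be the expected number of them which pass through $(0,0)$, given $\eta_0$.

**Proposition 2.3** (Reproductive value). There is a function $v$ of $\eta_0$ with $\|v-v^{(n)}\|_q\le C_qe^{-c\sqrt n/q}$ for all $q<\infty$. It has mean one, and its space-time shifts satisfy

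$$v_n(y)=\sum_x\mathbb E[v_{n+1}(x)\mid\eta_n]\,P_n(x,y).\tag{2.6}$$

Let $\mathcal S_r$ be the $\sigma$-field of the noise at times in $(-r,0]$. For a measure $h$ on the noise at times $\le0$, let $h^{(j)}$ be its shift to times $\le-j$, completed by independent noise at later times. Put $\chi_{xy}=1-\mathbb 1_{x=y}/\bar\eta_0(x)$.

A *pair law* is a covariant family $(h_{x,y})_{x,y\in\mathbb Z^d}$ of finite measures on the noise at times $\le0$, not all zero, such that:

- **(P1)** $h_{x,y}(g)\le C(1+|x-y|)\,r^C\,\mathbb E[g]$ for $r\ge1$ and $\mathcal S_r$-measurable $g\ge0$;
- **(P2)** $h_{x,y}\le h_{x,z}+h_{z,y}$;
- **(P3)** $h_{x,y}=\chi_{xy}\sum_{x',y'}P_{-1}(x,x')P_{-1}(y,y')\,h^{(1)}_{x',y'}$.

By (P1) and the Borel–Cantelli lemma, the limits defining $\eta$ and $v$ exist $h$-almost everywhere. One should think of $h_{x,y}(g)$ as the mean of $g\,u(x)(1-u(y))$ in a neutral steady state, up to a normalisation. Then (P3) expresses stationarity.

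**Theorem 2.4** (Uniqueness of the pair law). Under Assumptions 2.1 and 2.2 there is a pair law, and it is unique up to a constant factor. It satisfies $h_{x,y}=h_{y,x}$.

If two lineages can avoid coalescence forever, $h$ is given by the probability that they do so. Otherwise it plays the role of a potential kernel.

A quadratic polynomial in $u$ which vanishes at $u\equiv0$ and at $u\equiv1$ is a linear combination of the $u(x)(1-u(y))$. We evaluate it by the rule $h[Z\,u(x)(1-u(y))]=h_{x,y}(Z)$, with independent noise at positive times. As $h_{x,y}=h_{y,x}$, this is well defined and gives zero on linear polynomials. Lemma 4.1 allows the normalisation

$$h\big[v_1(0)\,P_0u(0)\,(1-P_0u(0))\big]=1.\tag{2.7}$$

### 2.4 The selection coefficient

Add one individual at $(0,1)$, or remove one, and continue with the same noise. Let $\eta^\pm$ be the resulting populations and $P_n^\pm$ their kernels (2.3). Put

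$$D^\pm u=\sum_{r\ge1}\sum_xv_{r+1}(x)\,\big[(P_r^\pm-P_r)P^\pm_{r-1}\cdots P_1^\pm P_0u\big](x).$$

This is the reproductive value which the disturbance transfers to the mutants before it heals. With $\Delta$, $F$ and $\omega$ evaluated at time $0$, the *selection coefficient* is

$$s=h\big[v_1(0)\Delta(0)\big]+h\big[F(0)\,\omega(0)\,D^+u\big].\tag{2.8}$$

Convergence is shown in Section 5.2. The first term is the direct effect of the mutation, and the second is its effect through the population sizes. Note that $s$ is linear in $(b,b')$. Classical soft selection, in which mutant offspring get weight $1+\varepsilon$ and sizes are unaffected, has $b=1$ and $b'_{xyz}=-P(x,z)$. By (2.7) it has $s=1$.

**Theorem 2.5** (The sign of $s$ decides). Let $d\ge1$, let Assumptions 2.1 and 2.2 hold, and suppose that $s\ne0$. Call the mutant *favoured* if $s>0$, and the resident if $s<0$. Let $A^*$ be the set of sites initially given to the favoured type. There is an $\varepsilon_0>0$ such that for all $0<\varepsilon\le\varepsilon_0$ and all $A^*$:

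1. Almost surely one of the two types takes over.
2. If $A^*\neq\emptyset$, the favoured type takes over with positive probability. If $A^*\supset B_\ell$, this probability tends to $1$ as $\ell\to\infty$, uniformly in $A^*$.
3. If $A^*$ is a Bernoulli set of positive density, the favoured type takes over almost surely.
4. If $\mathbb Z^d\setminus A^*$ is finite, the other type dies out, in expected time at most $C|\mathbb Z^d\setminus A^*|/\varepsilon$.

## 3 One lineage

In this section and the next the population is neutral. Let $X_j$ be the position at time $-j$ of a lineage started at $(0,0)$ and driven by independent uniform variables. Let $X^{[j]}$ be the lineage driven by the same variables in $\eta^{[j]}$. A lineage may be drawn towards atypical parts of the environment. The first lemma shows that (2.2) nevertheless holds along its path.

**Lemma 3.1** (Screening). Let $\mathbb Q=g\mathbb P$ be a probability with $\mathcal S_r$-measurable density. For $j\ge2r$ and $1\le i\le j$,

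$$\mathbb Q\big(X^{[j]}\text{ and }X\text{ differ within their first }j-i\text{ steps}\big)\le Ce^{-ci},$$

with constants independent of $r$ and $g$. The same holds for a pair of coalescing lineages.

*Proof.* We may assume $i\le j/2$. Put $t_{-1}=j$ and $t_l=j-2^li$ for $0\le l\le l^*$, where $l^*$ is the last index with $t_l\ge j/2$. Put $t_{l^*+1}=0$. Then $t_{l-1}-t_l\ge2^{l-1}i$ and $t_l-t_{l+1}\le2^{l+2}i$.

Let $Y_l=X^{[t_l]}_{t_{l+1}}$. Let $\mathcal E_l$ be the event that, at time $-t_l$, all $\eta^{[j']}$ with $j'\ge t_{l-1}$ agree with $\eta$ within distance $2^{l+4}Ri$ of $Y_l$. Neither $Y_l$ nor $g$ depends on the noise at times $\le-t_l$. So (2.2) gives $\mathbb Q(\mathcal E_l^c)\le C(2^li)^de^{-c2^li}$.

On $\bigcap_l\mathcal E_l$, downward induction on $l$ shows that all $X^{[j']}$ with $j'\ge t_{l-1}$ follow $X$ for $t_l$ steps. Indeed, they are at $Y_l$ after $t_{l+1}$ steps, and on $\mathcal E_l$ the populations agree at all sites which they can consult in the next $t_l-t_{l+1}$ steps. Now take $l=0$. For a pair, use balls around both positions. ∎

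For an integrable function $g$ of the noise at times $\le0$, take the conditional expectation of $g\mathbb 1_{X_n=x}$ given the noise at times $\le-n$, and shift $(x,-n)$ to the origin. Call the result $T^n_xg$. Put $\hat T^n_k=\sum_xe^{ik\cdot x}T^n_x$ for $k\in[-\pi,\pi]^d$, and $T^n=\hat T^n_0$. For each $k$ these operators form a semigroup of contractions of $L^1$, and

$$\|(\hat T_k^n-T^n)g\|_1\le Cn|k|\,\|g\|_1.\tag{3.1}$$

Call $g$ *$\rho$-local* if it is a bounded function of $\eta_0|_{B_\rho}$. Then $T^n_xg$ is $(\rho+2Rn)$-local and bounded by $\|g\|_\infty$. If instead $g$ is $\mathcal S_r$-measurable, it is independent of $\eta_{-r}$, and so

$$T^r_xg\text{ is }Cr\text{-local and bounded by }\|g\|_1.\tag{3.2}$$

Write $\mathbb E_r=\mathbb E[\,\cdot\mid\mathcal S_r]$.

**Lemma 3.2.** For all large $r$ and all $\mathcal S_r$-measurable $g$:

(a) $\|(1-\mathbb E_i)\hat T^n_kg\|_1\le Ce^{-ci}\|g\|_1$ for $n\ge2r$ and $i\ge1$;

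(b) $\|\hat T^n_kg\|_1\le C(e^{-c|k|^2n/r}+ne^{-cr})\|g\|_1$;

(c) $\|T^n(g-\mathbb Eg)\|_1\le C(e^{-cn/r}+ne^{-cr})\|g\|_1$.

*Proof.* Replacing $X$ by $X^{[n+i]}$ in the definition of $\hat T^n_kg$ gives an $\mathcal S_i$-measurable function. Lemma 3.1, applied to $|g|/\|g\|_1$, therefore proves (a).

For (b) and (c) we use a coupling. Let $\mathbb Q$ be as in Lemma 3.1, and put $t=2r$ and $Y=X^{[t]}_{t-K}$. For a large fixed $K$ we have $|X_t-Y|\le RK$ with probability at least $0.9$. The noise at times $\le-t$, recentred at $Y$, is i.i.d. By Assumption 2.2 there are $n_1$ and $\kappa>0$ such that, with probability at least $0.9$, any two lineages started in $B_{RK+1}$ can be coupled to meet within $n_1$ steps with conditional probability at least $\kappa$. Let $r\ge K+n_1$.

Take two such systems, and let their noises at times $\le-t$ agree after recentring at $Y$ and at $Y'+e$ respectively, where $|e|\le1$. With probability at least $0.7\kappa$ we can then arrange that $X'_{3r}-Y'=X_{3r}-Y+e$. On this event both lineages see the same earlier noise.

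For real $g$ of mean zero, use $e=0$ and the normalised positive and negative parts of $g$ as densities. This gives $\|T^{3r}g\|_1\le(1-c)\|g\|_1$.

For general $g$, use the density $|g|/\|g\|_1$ twice, with the same noise after time $-t$ and with $Y'=Y$. Averaging the two systems gives

$$\|\hat T_k^{3r}g\|_1\le\big(1-0.35\,\kappa\,(2-|1+e^{ik\cdot e}|)\big)\|g\|_1\le(1-c|k|^2)\|g\|_1$$

for a suitable unit vector $e$. Now iterate these bounds, applying $\mathbb E_r$ after every $3r$ steps. This preserves the mean, does not increase the norm, and by (a) causes an error of at most $Ce^{-cr}\|g\|_1$ each time. ∎

*Proof of Proposition 2.3.* We have $v^{(n)}=T^n1$. The function $g=T1-1$ is local with mean zero, and $\|g-\mathbb E_rg\|_1\le Ce^{-cr}$ by (2.2). Lemma 3.2(c) with $r\approx\sqrt n$ gives $\|T^{n+1}1-T^n1\|_1\le Ce^{-c\sqrt n}$. Interpolating with $\|T^n1\|_\infty\le Cn^d$ gives the bounds in $L^q$. Finally, (2.6) is the equation $Tv=v$. ∎

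## 4 Two lineages

Here we prove the uniqueness part of Theorem 2.4. Existence follows in Section 5.3.

Let $h$ be a linear combination of pair laws. Let $G$ be a bounded function of the noise in $\mathcal S_r$ and of $N$ values of $\eta$ at times in $[-r,0]$. Replace $\eta$ by $\eta^{[r+j]},\eta^{[r+j+1]},\dots$ and apply (P1) and (2.2) to the telescoping sum. This gives, for every $j\ge1$,

$$|h_{x,y}(G)|\le C(1+|x-y|)(r+j)^C\big(\|G\|_1+N\|G\|_\infty e^{-cj}\big).\tag{4.1}$$

### 4.1 Positivity

**Lemma 4.1.** Every pair law satisfies $\sum_{x,y}h^{(1)}_{x,y}\big(v\,P_{-1}(0,x)P_{-1}(0,y)\big)>0$.

*Proof.* Suppose that the sum vanishes. By (2.6), the potential ancestors of a site with $v>0$ also have $v>0$, almost everywhere. Let $w,w'$ be two potential ancestors, at time $-n$, of such a site. Follow two ancestral paths leading to them, and consider the last site which they share before reaching time $-n$. Two lineages leaving this site reach $w,w'$ without coalescing with positive probability. By (P3), the event just described is therefore null for $h^{(n)}_{w,w'}$.

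Now expand the total mass of $h_{0,z}$ by (P3) down to time $-n$, where $n=C'm$ with $C'$ large. Split according to the positions $x,y$ of the two lineages at time $-m$. Suppose that $v>0$ at both, and that they have a common potential ancestor at time $-n$. By (P2) and the previous paragraph, this contributes nothing.

The absence of a common potential ancestor contributes at most $Cm^Ce^{-cm}$, by Assumption 2.2 and (4.1). The case $v_{-m}(x)=0$ contributes at most $\sum_{x,y}h_{x,y}(|T^m1-v|(x))$, the sum being over $Cm^{2d}$ pairs, because $T^m1\le|T^m1-v|$ where $v=0$. This tends to zero by Proposition 2.3 and (4.1). The same holds for $y$. Letting $m\to\infty$ gives $h=0$, a contradiction. ∎

### 4.2 Behaviour at large distances

For local $g,g'$ put $\mathsf h(g,g';z)=h_{0,z}(g\,g'_z)$, where $g'_z$ is $g'$ centred at $z$. By (P3),

$$\mathsf h(g,g';z)=\sum_{x,x'}\mathsf h(T^1_xg,T^1_{x'}g';z+x'-x)+\mathsf e(g,g';z),\tag{4.2}$$

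where the interaction of the two lineages is contained in

$$\mathsf e(g,g';z)=\sum_{x,y}h^{(1)}_{x,y}\Big(P_{-1}(0,x)P_{-1}(z,y)\big[\chi_{0z}\,g\,g'_z-\mathbb E(g\mid\eta_{-1})\,\mathbb E(g'_z\mid\eta_{-1})\big]\Big).$$

For $\rho$-local functions this vanishes when $|z|>2\rho$, since the sites of $\eta_0$ are conditionally independent. Put $\hat{\mathsf e}_k=\sum_ze^{-ik\cdot z}\mathsf e(\cdot,\cdot\,;z)$. By (4.1), for all $\rho,j\ge1$,

$$|\hat{\mathsf e}_k(g,g')|\le C(\rho j)^C\big(\|g\|_2\|g'\|_2+\|g\|_\infty\|g'\|_\infty e^{-cj}\big).\tag{4.3}$$

Let $\Theta_M(k)=\hat{\mathsf e}_k(\hat T^M_{-k}1,\hat T^M_k1)$. This is a trigonometric polynomial of degree at most $CM$, bounded by $CM^C$. It is even, by reflection symmetry. By Proposition 2.3 and (4.3), the limit

$$\sigma(h)=-\lim_{M\to\infty}\Theta_M(0)$$

exists and is linear in $h$. Bernstein's inequality for trigonometric polynomials gives

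$$|\Theta_M(k)+\sigma(h)|\le CM^C|k|^2+Ce^{-c\sqrt M}.\tag{4.4}$$

**Lemma 4.2.** Let $h$ be a linear combination of pair laws with $\sigma(h)=0$. Then the density of $h_{0,z}$ with respect to $\mathbb P$ on $\mathcal S_r$ is bounded by $Cr^C$, uniformly in $z$. As $|z|\to\infty$ it converges uniformly to a constant $\ell$ which does not depend on $r$.

*Proof.* Let $g,g'$ be $\rho$-local and bounded by $1$. Iterating (4.2) gives

$$\mathsf h(g,g';z)=\mathsf h_n(z)+\sum_{l<n}\mathsf e_l(z),\qquad\mathsf h_n(z)=\sum_{x,x'}\mathsf h(T^n_xg,T^n_{x'}g';z+x'-x).$$

Here $\mathsf e_l$ is supported in $|z|\le C(\rho+l)$ and has Fourier transform $\hat{\mathsf e}_k(\hat T^l_{-k}g,\hat T^l_kg')$.

*Step 1.* Fix a small $\delta>0$, and let $l\ge\rho^{1/\delta}$ be large. Put $r=\lceil l^\delta\rceil$, $m=r^2$, $M=2m+r$ and $\mathsf a=\exp(-c|k|^2l/r)$. In this step we omit errors whose $L^1$-norm is smaller than every power of $l$. We claim that

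$$\hat T^l_kg=\kappa\,\hat T^M_k1+g^*,\qquad|\kappa|\le C\mathsf a,\qquad\|g^*\|_\infty\le Cr^d(m|k|)^2\mathsf a,\tag{4.5}$$

with a number $\kappa$ and a $Cr$-local function $g^*$.

By (2.2) and Lemma 3.2(a), we may treat $g$ and the intermediate functions below as $\mathcal S_r$-measurable. Let $g_1=\hat T_k^{l-M}g$. Lemma 3.2(b) gives $\|g_1\|_1\le C\mathsf a$. By (3.1) and Lemma 3.2(c),

$$g_2=\hat T_k^m(g_1-\mathbb Eg_1)\quad\text{satisfies}\quad\|g_2\|_1\le Cm|k|\,\mathsf a.$$

In the same way, $\|\hat T_k^m(g_2-\mathbb Eg_2)\|_1\le C(m|k|)^2\mathsf a$ and $\|\hat T_k^m1-\hat T_k^{2m}1\|_1\le Cm|k|$. Hence $\hat T_k^{2m}g_1$ differs from $(\mathbb Eg_1+\mathbb Eg_2)\hat T_k^{2m}1$ by at most $C(m|k|)^2\mathsf a$ in $L^1$. Applying $\hat T^r_k$ and (3.2) proves (4.5).

*Step 2.* The total error omitted in (4.5) is $Cl$-local and bounded by $Cl^C$. It is therefore also smaller than every power of $l$ in $L^2$. Insert (4.5), and use (4.3), (4.4) and $\sigma(h)=0$. We obtain

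$$|\hat{\mathsf e}_k(\hat T^l_{-k}g,\hat T^l_kg')|\le Cl^{C'\delta}|k|^2\exp(-c|k|^2l^{1-\delta})+Cl^{-2},$$

where $C'$ does not depend on $\delta$. The integral of the first term over $k$ is at most $Cl^{C'\delta-(1-\delta)(1+d/2)}$. For small $\delta$ this is summable in every dimension $d\ge1$. The terms with $l<\rho^{1/\delta}$ contribute at most $C\rho^C$, by (4.3). Thus $\sum_l\mathsf e_l(z)$ is bounded by $C\rho^C$ and tends to zero as $|z|\to\infty$, uniformly in $g,g'$. In particular $\mathsf h_n(z)$ converges.

*Step 3.* A $J$-fold difference of $\mathsf h_n$ in $z$ can be moved onto the index $x$ of $T^n_xg$. By Fourier inversion and Lemma 3.2(b) with $r\approx n^{1/3}$, such a difference of $T^n_xg$ has $L^1$-norm at most

$$C\sup_k|k|^J\|\hat T_k^ng\|_1\le C_{J,\rho}\,n^{-J/3}.$$

By (4.1), the $J$-fold differences of $\mathsf h_n$ therefore tend to zero if $J$ is large. So $\lim_n\mathsf h_n$ is a polynomial in $z$. It grows at most linearly, again by (4.1). Consequently

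$$\mathsf h(g,g';z)=\ell_0(g,g')+\ell_1(g,g')\cdot z+\sum_l\mathsf e_l(z),\qquad|\ell_0(g,g')|\le C\rho^C.$$

*Step 4.* Letting $|z|\to\infty$ in (4.2) gives $\ell_1(g,g')=\ell_1(T^ng,T^ng')$. By Lemma 3.2(c), $T^ng-\mathbb E[g]\,T^n1$ is smaller than every power of $n$ in $L^1$. So (4.1) yields $\ell_1(g,g')=\mathbb E[g]\mathbb E[g']\,\ell_1(1,1)$. This is zero by reflection symmetry. Thus $|\mathsf h(g,g';z)|\le C\rho^C$ for all $z$.

Now let $|z|>Cr$, so that the two lineages cannot meet within $r$ steps. Fix the noise in $\mathcal S_r$. The $r$-step transition probabilities of the two lineages are then $Cr$-local functions $g^x,g'^y$ of $\eta_{-r}$, centred at the endpoints $x,y$, and $\sum_xg^x=\sum_yg'^y=1$. By (P3), the density of $h_{0,z}$ at this value of the noise is

$$\sum_{x,y}\mathsf h(g^x,g'^y;y-x).\tag{4.6}$$

It is bounded by $Cr^C$. For $|z|\le Cr$ the same bound follows from (P1). Hence (4.1) holds for $h$ without the factor $1+|x-y|$. The argument used for $\ell_1$ now gives $\ell_0(g,g')=\mathbb E[g]\mathbb E[g']\,\ell$ with $\ell=\ell_0(1,1)$. So (4.6) converges uniformly to $\ell$. ∎

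### 4.3 Uniqueness

Sample two individuals independently at $(x,0)$ and $(y,0)$. Let $\pi(x,y)$ be the probability, given $\eta$, that their lineages never coalesce. Then $h^\infty_{x,y}=\pi(x,y)\mathbb P$ is either zero or a pair law.

**Lemma 4.3** (Maximum principle). In the situation of Lemma 4.2, $h=\ell\,h^\infty$.

*Proof.* Let $\mathbb Q=g\mathbb P$ with a bounded $\mathcal S_r$-measurable density, and start lineages $X,X'$ from $x_0,y_0$. We first claim that, for every $\rho$,

$$\mathbb Q\big(\text{no coalescence in }n\text{ steps},\ |X_n-X'_n|\le\rho\big)\longrightarrow0.\tag{4.7}$$

Given $\delta>0$, choose $K$ such that $|X_n-X^{[n]}_{n-K}|\le RK$ with probability at least $1-\delta$. The noise at times $\le-n$, recentred at $X^{[n]}_{n-K}$, is i.i.d. By Assumption 2.2 there are $n_1$ and $\kappa>0$ such that, with probability at least $1-\delta$, any two lineages started in $B_{RK+\rho}$ coalesce within $n_1$ steps with conditional probability at least $\kappa$. So the probability in (4.7) is at most $2\delta$ plus $\kappa^{-1}$ times the probability of coalescing between steps $n$ and $n+n_1$. The latter tends to zero, which proves (4.7).

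Let $g_n(x,y)$ be the conditional expectation of $g\mathbb 1\{X_n=x,\ X'_n=y,\ \text{no coalescence}\}$ given the noise at times $\le-n$, shifted in time by $n$. By (P3),

$$h_{x_0,y_0}(g)=\sum_{x,y}h_{x,y}(g_n(x,y)),\qquad\text{while}\qquad\sum_{x,y}\mathbb E\,g_n(x,y)\to h^\infty_{x_0,y_0}(g).$$

As in Lemma 3.2(a), $\sum_{x,y}\|(1-\mathbb E_i)g_n(x,y)\|_1\le Ce^{-ci}$ for $n\ge2r$. By telescoping in $i$ and the density bound of Lemma 4.2, replacing $g_n$ by $\mathbb E_ig_n$ changes the first sum by at most $Ce^{-ci}$, uniformly in $n$. For fixed $i$, Lemma 4.2 and (4.7) give

$$\sum_{x,y}(h_{x,y}-\ell\,\mathbb P)(\mathbb E_ig_n(x,y))\longrightarrow0.$$

Let $n\to\infty$ and then $i\to\infty$. ∎

*Proof of uniqueness in Theorem 2.4.* By Lemma 4.3, the kernel of $\sigma$ on the span of all pair laws consists of multiples of $h^\infty$. It suffices to show that $\sigma(h^\infty)>0$ unless $h^\infty=0$. Then $\sigma$ is injective, and the span has dimension at most one.

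Take $h=h^\infty$ in the definition of $\mathsf e$. Then $-\Theta_M(0)$ is the sum of two terms. The first comes from $\chi$ and equals

$$\sum_{x,y}h^{(1)}_{x,y}\big(P_{-1}(0,x)P_{-1}(0,y)\,(v^{(M)})^2/\bar\eta_0(0)\big).$$

By Lemma 4.1 it has a positive limit if $h^\infty\ne0$.

The second comes from the conditional covariances of $v^{(M)}$. Reveal the noise at time $0$ in lexicographic order, and let $\partial_w$ be the martingale difference at the site $w$. Each covariance is a finite sum over $w$ of expected products of such differences. Translating $w$ to the origin, the second term becomes

$$-\sum_{x,y}h^{(1)}_{x,y}\big(\zeta(x)\zeta(y)\big),\qquad\zeta(x)=\sum_z\partial_0v^{(M)}(z)\,P_{-1}(z,x).$$

We have $\sum_x\zeta(x)=\sum_z\partial_0v^{(M)}(z)=0$. Indeed, the noise at one site affects only finitely many of the lineages counted by $v^{(M)}$, and each of them ends somewhere. Moreover $1-\pi$ is positive semidefinite, being the probability that two samples belong to the same family. So the second term is non-negative.

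Finally, $(h_{y,x})$ is a pair law whenever $(h_{x,y})$ is, and both give the same value to the sum in Lemma 4.1. Hence they are equal. ∎

## 5 Proof of Theorem 2.5

### 5.1 Estimates relative to the interface

Write $\eta^\varepsilon$ for the sizes in the two-type process, and $P^\varepsilon_n$ for the kernel (2.3) computed from $\eta^\varepsilon_n$. The symbols $\eta$, $P_n$ and $v_n$ continue to refer to the neutral population driven by the same noise.

Fix $K>\sup|\omega|+1$. To obtain $\eta^\varepsilon_{n+1}(x)$, apply (2.1) to $\eta^\varepsilon_n$ and delete each individual with probability $K\varepsilon$. Then add an independent Poisson number of individuals with the mean, of the form $\varepsilon F(K+\omega)+O(\varepsilon^2)$, which produces the required law. Types are then sampled by (2.5), using further independent variables.

We realise this with i.i.d. variables $V(x,n)$. They consist of a deletion coin for each of the $\sum_yU^y_{x,n}(\|f\|_\infty)$ potential individuals, and a Poisson number, of mean $C\varepsilon$, of potential additions with uniform labels. A site receives one mark for each potential deletion or addition. It is marked with probability $O(\varepsilon)$, and carries two marks with probability $O(\varepsilon^2)$. From now on "noise" means $(U,V)$.

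Put $u_n=u_0$ for $n<0$. Let $I_n(x)$ be the indicator that both types occur in $x+B_1$ at time $n$, fictitious individuals included. Since types are inherited within distance $R$, for $r\ge1$,

$$I_n(x)\vee|u_n(x)-u_{n-r}(x)|\le\sum_{|x'-x|\le(R+1)r}I_{n-r}(x').\tag{5.1}$$

Also, $u_n(x)(1-u_n(y))$ is at most the sum of $I_n$ along a lattice path from $x$ to $y$.

Let $\theta$ and $1-\beta$ lie in $(0,\varepsilon^2]$. Let $\phi$ be the probability on $\mathbb Z^d$ proportional to $(1+\theta|x|)^{-d-1}$. For a random variable $Z$ with space-time shifts $Z_{x,n}$ put

$$\langle Z\rangle=\sum_{n\ge0}\beta^n\sum_x\phi(x)\,\mathbb E[Z_{x,n}].$$

We abbreviate $\langle I\rangle=\langle I_0(0)\rangle$ and set $H_0=\sum_x\phi(x)\mathbb E\,I_0(x)$ and $\mathcal H=\langle I\rangle+H_0$. For a function $Z$ of the noise define

$$\|Z\|_*=\|Z\|_1+\sum_{r\ge1}r^{2d+2}\big\|Z-\mathbb E[Z\mid\text{noise after time }-r]\big\|_1.$$

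By (2.2) and Proposition 2.3, this is finite for $v$ and for its products with local functions.

**Lemma 5.1** (Decoupling). We have $\langle|Z|\,I_0(y)\rangle\le C(1+\theta|y|)^{d+1}\|Z\|_*\mathcal H$, and

$$\sum_{n\ge0}\beta^n\sum_x\phi(x)\big|\mathbb E[(Z_{x,n}-\mathbb EZ)\,u_n(x)]\big|\le C\|Z\|_*\mathcal H.$$

*Proof.* Suppose first that $Z$ depends only on the noise after time $-r$. Then $Z_{x,n}$ is independent of $I_{n-r}$ and $u_{n-r}$. In the second claim we may therefore replace $u_n$ by $u_n-u_{n-r}$. Now apply (5.1). The spatial sum has $Cr^d$ terms, the change of $\phi$ costs $Cr^{d+1}$, and negative times contribute at most $rH_0$. This gives both bounds with $r^{2d+2}\|Z\|_1$ in place of $\|Z\|_*$. For general $Z$, telescope in $r$. ∎

The process $\eta^\varepsilon$ is the limit of modified evolutions started from $\eta^{\rm ref}$ ever earlier, with its own values prescribed at the marked sites of positive time. Given a large $\Lambda$, apply Assumption 2.1(b) to starting times at depths approximately $\Lambda,2\Lambda,4\Lambda,\dots$. Take the union of the exceptional events, also over the $L$ residues of the time. We obtain an event $\mathcal B_\Lambda$ with $\|\mathbb 1_{\mathcal B_\Lambda}\|_*\le Ce^{-c\Lambda}$ such that

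$$\eta^\varepsilon_n(x)=\eta_n(x)\quad\text{unless }(\mathcal B_\Lambda)_{x,n}\text{ occurs or }(x+B_{R\Lambda})\times(n-\Lambda,n]\text{ contains a mark.}\tag{5.2}$$

### 5.2 The first-order drift

We first check that the series $D^\pm u$ converge. For the Poisson variable $\eta_1(0)$ with conditional mean $F=F(0;\eta_0)$,

$$\mathbb E[F\,G(\eta_1+\delta_0)]=\mathbb E[\eta_1(0)\,G(\eta_1)],\qquad\mathbb E[\eta_1(0)\,G(\eta_1-\delta_0)]=\mathbb E[F\,G(\eta_1)].$$

Compare $\eta^\pm$ and $\eta$ with the evolution started from $\eta^{\rm ref}$ at time $1$. The two identities, (2.2) and the Cauchy–Schwarz inequality give

$$\mathbb E\big[F\,\mathbb 1\{\eta^+_r\ne\eta_r\}+\eta_1(0)\,\mathbb 1\{\eta^-_r\ne\eta_r\}\big]\le Ce^{-cr}.$$

Hence the $r$-th terms of $F\,D^+u$ and $\eta_1(0)D^-u$ have coefficients of $*$-norm at most $Ce^{-cr}$. They have range $Cr$ and vanish for constant $u$. Consequently

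$$\mathsf Q=v_1(0)\Delta(0)+F\,(K+\omega(0))\,D^+u+K\eta_1(0)\,D^-u$$

satisfies $|\langle\mathsf Q\rangle|\le C\mathcal H$, and (2.8) converges. The terms containing $K$ are linear in $u$, so $h[\mathsf Q]=s$.

Let $\Phi_n=\sum_x\phi(x)\,\mathbb E[v_n(x)u_n(x)]$.

**Lemma 5.2.** As $\varepsilon\to0$, uniformly in $A$, $\theta$ and $\beta$,

$$\sum_{n\ge0}\beta^n(\Phi_{n+1}-\Phi_n)=\varepsilon\langle\mathsf Q\rangle+o(\varepsilon)\,\mathcal H.$$

*Proof.* By (2.6), $\Phi_{n+1}-\Phi_n$ equals

$$\sum_x\phi(x)\,\mathbb E\big[v_{n+1}(x)(\tilde u_n-P_nu_n)(x)\big]+\sum_{y,z}(\phi(y+z)-\phi(y))\,\mathbb E\big[v_{n+1}(y+z)P_n(y+z,y)\,u_n(y)\big].\tag{5.3}$$

*Step 1.* In the second sum $|\phi(y+z)-\phi(y)|\le C\theta\phi(y)$. By Lemma 5.1 we may replace $v_{n+1}(y+z)P_n(y+z,y)$ by its mean $\bar p(z)$, at total cost $C\theta\mathcal H$. As $\bar p$ is symmetric, summation by parts leaves

$$-\tfrac12\sum_{y,z}\bar p(z)\,(\phi(y+z)-\phi(y))\,\mathbb E[u_n(y+z)-u_n(y)].$$

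This also contributes at most $C\theta\mathcal H$.

*Step 2.* Put $\Lambda=\lceil\varepsilon^{-\delta}\rceil$ with a small $\delta>0$. All errors below vanish unless an interface occurs within space-time distance $C\Lambda$. By Lemma 5.1 and Hölder's inequality, we may therefore discard the following, at total cost $O(\varepsilon^{3/2})\mathcal H$:

- occurrences of $\mathcal B_\Lambda$ within this distance;
- the presence of two marks within this distance;
- terms which carry a factor $\varepsilon^2$, or a factor $\varepsilon$ together with a mark.

Write $\tilde u_n-P_nu_n=(\tilde u_n-P^\varepsilon_nu_n)+(P_n^\varepsilon-P_n)u_n$. By (2.5) and (5.2), the first part contributes $\varepsilon\langle v_1(0)\Delta(0)\rangle$ to the first sum in (5.3).

*Step 3.* By (5.2), the second part vanishes at $(x,n)$ unless there is a nearby mark $(z,j)$ with $j\ge1$ and $n-\Lambda<j\le n$. We may assume that it is the only mark within distance $C\Lambda$. Then (5.2) shows that $\eta^\varepsilon=\eta$ at time $n-\Lambda$ on the whole region which can influence $(x,n)$. Afterwards $\eta^\varepsilon$ coincides there with $\eta$, or with the population $\eta^\pm$ obtained from $\eta$ by one addition or deletion at $(z,j)$. So the second part may be replaced by

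$$\sum_{(z,j)}\sum_\pm\mathbb 1\{\text{change }\pm\text{ at }(z,j)\}\,(P_n^\pm-P_n)u_n(x).\tag{5.4}$$

For $j-1\le i<n$ write

$$u_{i+1}=P^\pm_iu_i+(u_{i+1}-\tilde u_i)+(\tilde u_i-P_i^\pm u_i),$$

where $P^\pm_{j-1}=P_{j-1}$. The middle term has mean zero given the entire noise and the types up to time $i$. It therefore drops out of the expectation of (5.4) times $v_{n+1}(x)$. The last term is $O(\varepsilon)$ outside the discarded events, and comes with a mark. Thus $u_n$ may be replaced by $P^\pm_{n-1}\cdots P^\pm_jP_{j-1}u_{j-1}$.

Now average over $V(z,j)$. Up to discarded terms, the two changes have probabilities $\varepsilon F(K+\omega)$ and $\varepsilon K\eta_j(z)$. Finally move the weight from $(x,n)$ to $(z,j-1)$, which changes it by a factor $1+O(\varepsilon^2\Lambda)$. The result is $\varepsilon$ times the last two terms of $\langle\mathsf Q\rangle$, with the series cut off at $r=\Lambda$. Their tails are exponentially small. ∎

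### 5.3 Conclusion

Replacing $A$ by $A$ or $-A$, each with probability $1/2$, changes none of $\Phi_n$, $\langle I\rangle$, $H_0$ and $\langle\mathsf Q\rangle$. We do so in the next lemma.

**Lemma 5.3.** Consider a sequence along which $\varepsilon$, $\theta$, $1-\beta$ and $H_0/\langle I\rangle$ tend to zero. Along a subsequence there is a pair law $h'$ such that

$$\big\langle Z\,u_0(x)(1-u_0(y))\big\rangle/\langle I\rangle\longrightarrow h'_{x,y}(Z)$$

for the coefficients $Z$ considered above.

*Proof.* By Lemma 5.1, the left-hand side has a bounded density on each $\mathcal S_r$. Take weak-$*$ limits along a diagonal subsequence and apply Kolmogorov's extension theorem. The same lemma gives (P1) and extends the convergence to our coefficients of finite $*$-norm.

Covariance follows from $\theta\to0$ and the symmetry of $A$. Property (P2) follows from the inequality

$$u(x)(1-u(y))\le u(x)(1-u(z))+u(z)(1-u(y)).$$

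Binomial sampling gives

$$\mathbb E\big[u_{n+1}(x)(1-u_{n+1}(y))\mid\text{noise},u_n\big]=\big(1-\mathbb 1_{x=y}/\bar\eta^\varepsilon_{n+1}(x)\big)\,\tilde u_n(x)(1-\tilde u_n(y)).$$

By (2.5), (5.2) and Lemma 5.1, replacing $\eta^\varepsilon$ by $\eta$ and $\tilde u_n$ by $P_nu_n$ costs $o(\mathcal H)$. The shift in time costs $O((1-\beta)\mathcal H+H_0)$. This proves (P3).

Finally, $I_0(0)\le M\sum_{x,y\in B_1}u_0(x)(1-u_0(y))$ unless a colony in $B_1$ has more than $M$ individuals. That event is contained in an event of one generation's noise, whose probability tends to zero as $M\to\infty$. For large $M$ it accounts for less than half of $\langle I\rangle$, by Lemma 5.1. Hence $h'\neq0$. ∎

*Proof of existence in Theorem 2.4.* The proof of Lemma 5.3 also applies with $\varepsilon=0$ and $\theta,1-\beta\to0$. Let $A$ be a Bernoulli set of density $1/2$. For $|z|>2Rn$, the lineages from $(0,n)$ and $(z,n)$ reach time $0$ at different sites. So $\mathbb E[u_n(0)(1-u_n(z))]=1/4$, and therefore $\mathbb E\,I_n(0)\ge c/n$. Thus $\langle I\rangle\to\infty$ as $\beta\to1$, while $H_0\le1$. ∎

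*Proof of Theorem 2.5.* Let $s>0$; for $s<0$ apply the same argument to $1-\Phi_n$. We claim that there are $c,C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and all $A,\theta,\beta$,

$$(1-\beta)\sum_{n\ge0}\beta^n\Phi_{n+1}-\Phi_0=\sum_{n\ge0}\beta^n(\Phi_{n+1}-\Phi_n)\ \ge\ c\,\varepsilon\langle I\rangle-C\varepsilon H_0.\tag{5.5}$$

Otherwise (5.5) fails along a sequence with $\varepsilon\to0$, $c\to0$ and $C\to\infty$. By Lemma 5.2 the left-hand side is $O(\varepsilon)\mathcal H$. So along this sequence $H_0/\langle I\rangle\to0$ and $\limsup\langle\mathsf Q\rangle/\langle I\rangle\le0$. But by Lemma 5.3 and Theorem 2.4, a subsequence of $\langle\mathsf Q\rangle/\langle I\rangle$ converges to a positive multiple of $h[\mathsf Q]=s$. This contradiction proves (5.5).

It suffices to consider deterministic $A$. We have $0\le\Phi_n\le1$ and $\Phi_0=\phi(A)$, and $H_0\le C\min\{\phi(A),\phi(A^c)\}$. Letting $\beta\to1$ in (5.5) gives

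$$\sum_n\sum_x\phi(x)\,\mathbb E\,I_n(x)\le C\phi(A^c)/\varepsilon.\tag{5.6}$$

So almost surely $I_n(x)=0$ for all large $n$, for each $x$. By inheritance, $u_n(x)$ is then eventually constant in $n$, with the same value $0$ or $1$ for all $x$. This proves 1.

Let $W$ be the event that the mutant takes over. The $v_n(x)$ are uniformly integrable, have mean one, and are asymptotically independent of any fixed event as $n\to\infty$. Hence $\Phi_n\to\mathbb P(W)$. Now (5.5) gives $\mathbb P(W)\ge\phi(A)-C\varepsilon H_0$. After decreasing $\varepsilon_0$,

$$\mathbb P(W)\ge\phi(A)/2,\qquad\mathbb P(W^c)\le2\phi(A^c).$$

This proves 2. The event $W$ is invariant under spatial shifts, so 3 follows from 2 by ergodicity.

For 4, divide (5.6) by $\phi(0)$ and let $\theta\to0$. This gives $\sum_{n,x}\mathbb E\,I_n(x)\le C|A^c|/\varepsilon$. The residents occupy a finite set at all times, so there is an interface in every generation until they die out. ∎

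## 6 Example: two competing logistic branching random walks

Following [BD07] and [BČD16, Section 4], let

$$f(y;\eta)=\eta(y)\,\varrho_y(\eta)^+,\qquad\varrho_y(\eta)=m-\sum_z\lambda_{z-y}\,\eta(z),$$

where $\lambda\ge0$ is symmetric with finite range and $\lambda_0>0$. We work in the regime of [BČD16, Assumption 4.2]: $m\in(1,3)$, $\sum_{z\ne0}\lambda_z\le a^*\lambda_0$ for the constant $a^*$ specified there, and $\gamma=\sum_z\lambda_z$ is sufficiently small. We also assume that $p$ charges $0$ and the unit vectors. Lastly, we assume that $\varrho_0(\eta)\neq0$ for all $\eta$, which excludes countably many values of $m$.

Let an individual of type $a$ at $y$ have mean offspring number

$$\Big(m+\varepsilon a\dot m-\sum_z\sum_{a'}\big(\lambda+\varepsilon a\lambda'+\varepsilon a'\lambda''\big)_{z-y}\,\eta(z)u^{a'}(z)\Big)^+,$$

and dispersal kernel $p+\varepsilon a\dot p$. Here $\lambda',\lambda''$ are symmetric and supported by $\operatorname{supp}\lambda$, while $\dot p$ is symmetric, sums to zero and is supported by $\operatorname{supp}p$. Since $\varrho_y$ is bounded away from zero, the model has the form (2.4) for small $\varepsilon$. Where $f(y;\eta)>0$,

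$$b_{xy}=\frac{\dot p(x-y)}{p(x-y)}+\frac{\dot m-\sum_z\lambda'_{z-y}\eta(z)}{\varrho_y},\qquad b'_{xyz}=-\frac{\lambda''_{z-y}\,\eta(z)}{\varrho_y},$$

and elsewhere we set $b=b'=0$.

**Theorem 6.1** (Generic competitive exclusion). For this model Theorem 2.5 holds in every dimension. The coefficient $s$ is a non-zero linear function of $(\dot m,\dot p,\lambda',\lambda'')$. In particular, for every direction outside a hyperplane and all sufficiently small $\varepsilon$, almost surely one type takes over.

*Proof.* Call a site *fertile* if $f>0$ there. We use [BČD16, Proposition 4.7], together with Steps 5 and 6 of its proof. There is a $K$ such that, for every $\varepsilon_U>0$ and all small $\gamma$, there are

- large scales $L_{\rm s}\le L_{\rm t}\le KL_{\rm s}$,
- a set of *good* configurations on $B_{2L_{\rm s}}$, containing a constant one, and
- an event of probability at least $1-\varepsilon_U$ for the noise in $B_{4L_{\rm s}}\times\{1,\dots,L_{\rm t}\}$,

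with the following property. On this event, any two evolutions which are good at time $0$ agree on $B_{3L_{\rm s}}$ at time $L_{\rm t}$. At that time they are good around $L_{\rm s}e$ for all $|e|\le1$. Moreover, all sites of $B_{L_{\rm s}}$ are fertile at times $0,\dots,L_{\rm t}$.

*Step 1.* Place copies of this block on the grid $L_{\rm s}\mathbb Z^d\times L_{\rm t}\mathbb Z$. Call a block *open* if its event occurs and its time layer has no mark within distance $(4+RK)L_{\rm s}$ of its centre. Call it *dry* if it is not the end of an infinite oriented path of open blocks coming from the past.

For small $\varepsilon_U$ and $\varepsilon_1$, the open blocks dominate a Bernoulli field of density close to $1$ [LSS97]. For such a field, $n$ given blocks in distinct time layers are all dry with probability at most $\alpha^n$, where $\alpha\to0$ as the density tends to $1$ [BČD16, Lemma 2.11].

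Consider paths of $j$ blocks which start at a given block and, at each step, go down one layer and at most $RK+1$ blocks sideways. Fix a small $\delta>0$, depending on $d$, $R$ and $K$. For small $\varepsilon_U$ and $\varepsilon_1$, a union bound gives

$$\mathbb P(\text{some such path contains at least }\delta j\text{ dry blocks})\le e^{-j}.\tag{6.1}$$

*Step 2.* Assumption 2.1(a) is the complete convergence theorem of [BD07]. For (b) take $L=L_{\rm t}$. If a block above time $n_2$ is connected to time $n_1$ by open blocks, both evolutions are good at its bottom, and so they agree at its top. On the other hand, a discrepancy at $(0,n)$ can be traced back to time $n_2$ by steps of length at most $R$. It thus yields a path of blocks none of which is connected to time $n_1$. The existence of such a path depends only on the noise and marks in $(n_1,n]$, and (6.1) bounds its probability.

*Step 3.* For Assumption 2.2 we steer a lineage towards the origin. While crossing a block which is not dry, it can reduce its $\ell^1$-norm by $L_{\rm s}/3$, or reach the origin and stay there. While crossing a dry block, its norm increases by at most $dRKL_{\rm s}$. Suppose that it starts with norm at most $jL_{\rm s}/10$. Outside the event in (6.1), the number of its first $j$ crossings which end away from the origin is at most

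$$\delta j+3\big(\tfrac1{10}+\delta dRK\big)j<j/2.$$

So two steered lineages are at the origin at the same time.

*Step 4.* Take $\dot m=\dot p=0$ and $\lambda''=-\lambda'=\mathbb 1_{\{0\}}$. Then $\omega=0$, and (2.6) and (2.8) give

$$s=h_{0,0}\big(v\,\eta_0(0)\,\varrho_0^{-1}\,\mathbb 1\{0\text{ is fertile}\}\big).$$

We show that this is positive. A lineage which has once been at a fertile site remains at fertile sites, and it reaches one as soon as it crosses a block which is not dry. By (6.1) and (4.1), $v$ therefore vanishes almost everywhere at infertile sites.

Let $0$ be fertile in $\eta$. Obtain $\eta'$ by replacing $\eta$ with $\eta\wedge1$ on $B_{2R}$ and then putting two individuals at $0$. As $2\gamma<m$, every site fertile in $\eta$ is fertile in $\eta'$. So the law of the next generation from $\eta$ is absolutely continuous with respect to that from $\eta'$. By (2.6), $v(\eta)>0$ implies $v(\eta')>0$. Also, given the previous generation, $\eta'$ is a possible outcome whenever $\eta$ is.

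Hence the sum in Lemma 4.1 stays positive when restricted to the event that $0$ is fertile and $\eta_0(0)=2$. On this event $\chi_{00}=1/2$, and (P3) gives $s>0$. ∎

## 7 Discussion of further questions

**Computing the selection coefficient.** Formula (2.8) involves only the neutral population, but we have determined its sign only in the two cases above. For logistic branching random walks we expect $s$ to approach the invasion exponent of the deterministic system as $\gamma\to0$. This would require versions of our estimates which are uniform in $\gamma$, and we do not prove it.

**Frequency-dependent selection.** If the effect of a mutant neighbour depends on the type of the recipient at first order, then $\mathsf Q$ is cubic in $u$. Three lineages are then needed. As in [CDP13], one should expect coexistence to become possible.

**Other regulation functions.** The verification of Assumptions 2.1 and 2.2 in Section 6 uses the logistic form of $f$ only through the block statement and complete convergence. Theorem 2.5 therefore holds for any regulation function with these two properties. Candidates include the Ricker and Hassell models mentioned in [BČD16, Section 5].

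**Fixation probabilities.** The functional $\sigma(h)$ plays the role of the variance of the mutants' reproductive value. This suggests Haldane's asymptotics $2\varepsilon s/\sigma(h)$ for the probability of takeover from one site, in every dimension. Our proof gives only a weaker lower bound.
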